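\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\diag}{diag}

\title{Dimension Counting and Communication Costs of\\ Fast Matrix Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ballard, Demmel, Holtz, and Schwartz proved that Strassen's algorithm, run on
$n$-by-$n$ matrices with a fast memory of $M$ words, moves
$\Omega\bigl((n/\sqrt M)^{\lg 7}\cdot M\bigr)$ words between fast and slow memory.
We derive this bound from one dimension count in elementary linear algebra.
The proof uses no expansion, path routing, dominator sets, or information flow.
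All that it asks of Strassen's seven products is that they be linearly independent.

The same proof allows recomputation and covers the parallel model. It also gives the
tight bound, with recomputation, for every square base case whose products are
linearly independent.
\end{abstract}

\section{Introduction}

On current machines, an algorithm often spends more time and energy moving data than
operating on it. Lower bounds on this movement tell us when an implementation can no
longer be improved. For Strassen's matrix multiplication \cite{Strassen} the tight
bound was found by Ballard, Demmel, Holtz, and Schwartz \cite{BDHS}. It has been
proved again several times, each time by studying the computation graph. We give a
shorter proof that studies the values computed instead.

\subsection{Communication model}

We use the models of \cite{BDHS}. A sequential machine has a fast memory of $M$ words
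and an unbounded slow memory, which initially holds the input. A word holds one value.
An operation takes its operands from fast memory and leaves its result there.
Communication consists of \emph{reads} and \emph{writes}, each of which copies one word
between the two memories. We assume $M<4n^2$ throughout. This includes the regime of
\cite{BDHS}, in which three $n$-by-$n$ matrices do not fit in fast memory.

A parallel machine has $p$ processors, each with $M$ words of local memory, which
communicate by messages. We bound the number of words received by a single processor,
and hence the number communicated along the critical path.

\subsection{The Computation Graph and Its Implementations}\label{sec:graph}

The computation graph of an algorithm for $C=AB$ has one vertex per input and one per
operation, with edges from operands to results. An \emph{implementation} is a schedule
of operations and data transfers that evaluates every vertex at least once. A vertex
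may be evaluated repeatedly; this is called \emph{recomputation}. The
\emph{I/O-complexity} $IO(n)$ is the least number of words moved by any implementation.

We regard the entries of $A$ and $B$ as indeterminates over a field that contains the
constants of the algorithm ($\mathbb Q$ for Strassen's). In Strassen's algorithm, as in
every bilinear algorithm, values are of three kinds: linear forms in $A$, linear forms
in $B$, and bilinear forms in $A$ and $B$. Every operation is one of the following:
\begin{itemize}
\item a linear combination of values of the same kind;
\item the product of a linear form in $A$ and a linear form in $B$.
\end{itemize}
As in \cite{BDHS}, we take $n$ to be a power of the base-case size. Other inputs are
padded to such a size.

\subsection{Previous Work}

Hong and Kung \cite{HK} proved the bound $\Omega(n^3/\sqrt M)$ for classical matrix
multiplication, and Irony, Toledo, and Tiskin \cite{ITT} extended it to parallel
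machines. Both cut a run into segments with little communication and bound the progress
made in one segment. Savage \cite{Savage95} formulated this in terms of how much can be
computed from a given number of values. We use the same partition.

The proof in \cite{BDHS} estimates the edge expansion of the decoding part of
Strassen's graph. Scott, Holtz, and Schwartz \cite{SHS} replaced expansion by path
routings, and Scott \cite{Scott} carried that method to general recursive algorithms.
These proofs forbid recomputation.

The closest work, and the simplest earlier proof known to us, is by Bilardi and
De~Stefani \cite[Section~3 of the arXiv version]{BD}; see also \cite{DSthesis}. They
measure progress by the outputs of the subproblems of size about $\sqrt M$, and we take
this idea from them. Their proof starts from a lower bound on the Grigoriev flow of
matrix multiplication \cite[Theorem~10.5.1]{SavageBook}. It converts this to a bound on
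post-dominator sets, and extends that bound to unions of vertex-disjoint subproblems.
To allow recomputation, they add an analysis of paths through Strassen's encoding
graphs. Their technique was extended to other $2$-by-$2$ base cases by Nissim and
Schwartz \cite{NS}, and to hybrid algorithms by De~Stefani \cite{DShybrid}.

Linear algebra has also been used. Solomonik, Demmel, and Hoefler \cite{SDH} bound
communication through the ranks of submatrices of the encoding and decoding matrices.
Ju, Zhang, and Solomonik \cite{JZS} develop this for Kronecker products. They count
scalar multiplications, and for Strassen's algorithm obtain the weaker bound
$\Omega(n^{\lg 7}/M^{\lg 3-1})$, without recomputation but for a larger class of graphs.

\subsection{Communication Costs of Fast Matrix Multiplication}

\subsubsection{Upper bound}
Depth-first execution of Strassen's recursion satisfies $IO(n)\le 7\,IO(n/2)+O(n^2)$,
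and a subproblem that fits in fast memory costs $O(M)$. Hence
$IO(n)=O\bigl((n/\sqrt M)^{\lg 7}\cdot M\bigr)$; see \cite{BDHS}.

\subsubsection{Lower bound}
A \emph{variant} of Strassen's algorithm is a recursive bilinear algorithm whose base
case multiplies $2$-by-$2$ matrices with seven multiplications. Its linear combinations
may be evaluated in any way. Winograd's algorithm with 15 additions is an example.

\begin{theorem}[Main Theorem]\label{thm:main}
For Strassen's algorithm and each of its variants, with or without recomputation,
\[
IO(n)\ \ge\ \frac1{18}\left(\frac n{\sqrt M}\right)^{\lg 7}\cdot M .
\]
\end{theorem}

This contains the main theorem of \cite{BDHS}, and its extension to recomputation in
\cite{BD,NS}. Since a message holds at most $M$ words, dividing by $M$ bounds the
number of messages.

\begin{corollary}\label{cor:parallel}
In every implementation of these algorithms on $p$ processors, whatever the initial
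distribution or replication of the input, some processor receives at least
\[
\frac16\left(\frac n{\sqrt M}\right)^{\lg 7}\cdot\frac Mp\ -\ M
\]
words. This is $\Omega\bigl((n/\sqrt M)^{\lg 7}\cdot M/p\bigr)$ whenever
$(n/\sqrt M)^{\lg 7}\ge 12p$.
\end{corollary}

For larger $M$, the memory-independent bound of \cite{BDHLS} is the relevant one.

Nothing in the proof is special to the numbers $2$ and $7$.

\begin{theorem}\label{thm:general}
Consider a recursive bilinear algorithm whose base case multiplies $n_0$-by-$n_0$
matrices using $r$ products that are linearly independent as bilinear forms. Let
$\omega_0=\log_{n_0}r$. Then, with or without recomputation,
\[
IO(n)\ \ge\ \frac1{3(n_0^2+2)}\left(\frac n{\sqrt M}\right)^{\omega_0}\cdot M .
\]
On $p$ processors, some processor receives at least
$\frac1{n_0^2+2}(n/\sqrt M)^{\omega_0}\cdot\frac Mp-M$ words.
\end{theorem}

We know of no earlier proof that allows recomputation for general base cases.

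\subsection{The Dimension Approach}

To compute an entry of an $m$-by-$m$ product from its factors, one needs a row and a
column of $m$ values each. So $u$ entries of the left factor and $v$ entries of the
right factor complete at most $(u/m)(v/m)$ entries of the product. Counts of this kind
go back to \cite{HK}.

In Strassen's algorithm the factors of the subproblems are overlapping linear
combinations, and counting entries no longer works. Our observation is that the count
survives when entries are replaced by dimensions. It then applies to all subproblems at
once, however their inputs are related. This is Lemma~\ref{lem:main}, which replaces
the flow, dominator, disjointness, and encoder lemmas of \cite{BD}.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:dimension} relates
I/O-complexity to dimension, and Section~\ref{sec:strassen} applies this to Strassen's
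algorithm. Section~\ref{sec:other} treats other algorithms, and Section~\ref{sec:open}
lists open problems.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Forms as matrices.}
Let $m$ divide $n$, and cut $A$ and $B$ into $m$-by-$m$ blocks $A_x$ and $B_y$. For
$\ell=1,\dots,m$, let $a^\ell$ list the $\ell$th columns of all blocks of $A$, and let
$b^\ell$ list the $\ell$th rows of all blocks of $B$:
\[
a^\ell(x,i)=A_x(i,\ell),\qquad b^\ell(y,k)=B_y(\ell,k).
\]
Order the variables as $a=(a^1,\dots,a^m)$ and $b=(b^1,\dots,b^m)$. We identify a linear
form with its vector of coefficients, and the bilinear form $a^TGb$ with its matrix $G$.
The product of the linear forms $f$ and $g$ is then the matrix $fg^T$.

\begin{definition}
A bilinear form is \emph{$m$-fold} if it equals $\sum_{\ell=1}^m (a^\ell)^TFb^\ell$ for
some matrix $F$, that is, if its matrix is $\diag(F,\dots,F)$ with $m$ equal blocks.
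\end{definition}

The $m$-fold forms make up a vector space.

\paragraph{Kronecker products.}
We need one standard property.

\begin{fact}\label{fact:kron}
If $P_1,\dots,P_r$ are linearly independent matrices, and
$\mathcal G_1,\dots,\mathcal G_r$ are linearly independent families of matrices of a
common size, then the matrices $P_s\otimes G$ with $G\in\mathcal G_s$ are linearly
independent.
\end{fact}
\begin{proof}
A linear relation reads $\sum_sP_s\otimes G_s=0$, with $G_s$ a combination of
$\mathcal G_s$. Then $\sum_sG_s(i,k)P_s=0$ for all $i,k$. So every $G_s$ is zero, and
so are its coefficients.
\end{proof}

\section{I/O-Complexity and Dimension}\label{sec:dimension}

\begin{lemma}[Main lemma]\label{lem:main}
If a sequence of operations starts from at most $d$ values and computes $z$ linearly
independent $m$-fold forms, then
\[
z\ \le\ d+\frac{d^2}{4m^2}.
\]
\end{lemma}

We first show how the lemma bounds communication, and then prove it.

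\subsection{The partition argument}

\begin{corollary}\label{cor:segments}
If a processor with $M$ words of fast or local memory computes $T$ linearly independent
$m$-fold forms, and reads or receives $Q$ words, then
\begin{equation}\label{eq:segments}
T\ \le\ (Q+M)\left(2+\frac M{m^2}\right).
\end{equation}
\end{corollary}
\begin{proof}
Cut the run after every $M$th incoming word. This gives at most $Q/M+1$ segments. A
segment computes everything from at most $2M$ values: those in memory when it starts,
and those that arrive during it. By Lemma~\ref{lem:main}, it computes at most
$2M+M^2/m^2$ of the $T$ forms. Each form is computed in at least one segment.
\end{proof}

\subsection{The dimension count}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let the starting values be $u$ linear forms in $A$, $v$ linear forms in $B$, and $w$
bilinear forms, with $u+v+w\le d$. Call their spans $U$, $V$, and $W$. Let $K$ be the
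space of matrices whose columns all lie in $U$ and whose rows all lie in $V$.

Every value computed lies in $U$, in $V$, or in $W+K$, according to its kind. Indeed,
linear combinations stay in these spaces, and the product $fg^T$ of $f\in U$ and
$g\in V$ lies in $K$. So the span $Z$ of the $z$ forms is contained in $W+K$, which gives
\[
\dim(Z\cap K)\ \ge\ z-w .
\]

Let $U_0$ be the space of vectors $c$ for which all $m$ of the vectors
\[
(c,0,\dots,0),\quad(0,c,\dots,0),\quad\dots,\quad(0,\dots,0,c)
\]
lie in $U$. Then $U$ contains the direct sum of $m$ copies of $U_0$, so
$\dim U_0\le u/m$. Define $V_0$ from $V$ in the same way, so that $\dim V_0\le v/m$.

An element of $Z\cap K$ is a matrix $\diag(F,\dots,F)$ with columns in $U$ and rows in
$V$. Hence $F$ has its columns in $U_0$ and its rows in $V_0$. Such matrices $F$ form a
space of dimension $\dim U_0\cdot\dim V_0$. Therefore
\[
z-w\ \le\ \dim(Z\cap K)\ \le\ \frac um\cdot\frac vm\ \le\ \frac{d^2}{4m^2}.\qedhere
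\]
\end{proof}

\section{Independence Properties of Strassen's Algorithm}\label{sec:strassen}

It remains to find many independent $m$-fold forms among the values of the algorithm.
Write the $s$th product of the base case as
\[
\Bigl(\sum_x\alpha_s(x)A_x\Bigr)\Bigl(\sum_y\beta_s(y)B_y\Bigr)=\sum_{x,y}P_s(x,y)\,A_xB_y,
\qquad P_s=\alpha_s\beta_s^T,
\]
where $x$ and $y$ range over the four quadrants.

\begin{fact}\label{fact:seven}
The matrices $P_1,\dots,P_7$ are linearly independent.
\end{fact}
\begin{proof}
In Strassen's algorithm and in Winograd's, each product contains a monomial that occurs
in no earlier product; see Appendix~\ref{app}. In any other variant, a dependence would
make one product superfluous. But no bilinear algorithm over a field multiplies
$2$-by-$2$ matrices with six multiplications \cite{Winograd}.
\end{proof}

\begin{claim}\label{clm:outputs}
Let $m=n/2^j$. The $7^jm^2$ entries returned by the recursive calls at depth $j$ are
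linearly independent $m$-fold forms.
\end{claim}
\begin{proof}
Name an $m$-by-$m$ block by the sequence of $j$ quadrants that leads to it, and name a
call by its sequence $t=(t_1,\dots,t_j)$ of branches. Coefficients multiply along the
recursion, so call $t$ returns $\sum_{x,y}P_t(x,y)A_xB_y$, where
$P_t=P_{t_1}\otimes\dots\otimes P_{t_j}$. Entry $(i,k)$ of this matrix is
\[
\sum_{\ell=1}^m\sum_{x,y}P_t(x,y)\,A_x(i,\ell)\,B_y(\ell,k)
\ =\ \sum_{\ell=1}^m(a^\ell)^T(P_t\otimes E_{ik})\,b^\ell ,
\]
where $E_{ik}$ is the $m$-by-$m$ matrix with a single $1$ at $(i,k)$. So the entry is an
$m$-fold form with $F=P_{t_1}\otimes\dots\otimes P_{t_j}\otimes E_{ik}$. These matrices
are linearly independent by Facts~\ref{fact:kron} and~\ref{fact:seven}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be the power of $2$ with $\sqrt M/2<m\le\sqrt M$. As $\sqrt M<2n$, we have
$m\le n$. By Claim~\ref{clm:outputs}, every implementation computes
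\[
T=\left(\frac nm\right)^{\lg 7}m^2\ \ge\ \left(\frac n{\sqrt M}\right)^{\lg 7}\cdot M
\]
linearly independent $m$-fold forms. If it makes $Q$ reads, then \eqref{eq:segments}
gives $T\le 6(Q+M)$. Every input is read, so $Q\ge 2n^2>M/2$. Hence $T\le 18Q$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:parallel}]
Some processor computes at least $T/p$ of the same forms. If it receives $Q$ words, then
\eqref{eq:segments} gives $T/p\le 6(Q+M)$.
\end{proof}

\section{Other Algorithms}\label{sec:other}

\subsection{``Strassen-like'' Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $m$ be the power of $n_0$ with $\sqrt M/n_0<m\le\sqrt M$. Again $m\le n$. The proof of
Claim~\ref{clm:outputs}, with the hypothesis in place of Fact~\ref{fact:seven}, gives
$T=(n/m)^{\omega_0}m^2$ linearly independent $m$-fold forms. The span of the base
products contains the $n_0^2$ independent entries of $AB$, so $\omega_0\ge2$ and
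$T\ge(n/\sqrt M)^{\omega_0}M$. By \eqref{eq:segments}, $T\le(n_0^2+2)(Q+M)$ in the
sequential case, where $Q+M\le3Q$. In the parallel case, $T/p\le(n_0^2+2)(Q+M)$ for some
processor.
\end{proof}

The corresponding theorem of \cite{BDHS} requires a connected decoding graph, and
Theorem~\ref{thm:general} does not. For instance, $n_0=2$ and $r=8$ give
$\Omega(n^3/\sqrt M)$ for the recursive classical algorithm.

Theorem~\ref{thm:general} does require independent products. Every base case can be
brought to this form by dropping superfluous products and adjusting the output
combinations, which only lowers its exponent. If superfluous products are kept, our proof
applies to a maximal independent subset and gives the bound for that lower exponent. For
such base cases, without recomputation, the bounds of \cite{BDHS,SHS,Scott} are stronger
where they apply.

\subsection{Non-stationary Algorithms}

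Fact~\ref{fact:kron} lets the family $\mathcal G_s$ depend on $s$. So
Theorem~\ref{thm:general} remains true if every call chooses its own $n_0$-by-$n_0$ base
case with $r$ independent products. Also, the proof never looks inside a call of size $m$.
The algorithm may therefore switch to any other bilinear method, such as the classical
one, on blocks of side at most $\sqrt M$.

\section{Conclusions and Open Problems}\label{sec:open}

The communication lower bound for Strassen's algorithm follows from two facts. The
subproblems of size about $\sqrt M$ return independent forms, and $2M$ values can produce
only $O(M)$ of them. Recomputation and parallelism need no further ideas.

Two questions are left open by this argument. First, it needs the outputs of the
subproblems to be formed, as they are in the graphs of \cite{BDHS}. Does the tight bound
hold for every graph that performs Strassen's scalar multiplications, with the sums
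regrouped arbitrarily as in \cite{JZS}? Second, when a base case has linearly dependent
products, can recomputation reduce its communication by more than a constant factor?

\begin{thebibliography}{99}

\bibitem{BDHLS}
G.~Ballard, J.~Demmel, O.~Holtz, B.~Lipshitz, and O.~Schwartz.
Strong scaling of matrix multiplication algorithms and memory-independent communication
lower bounds. arXiv:1202.3177, 2012.

\bibitem{BDHS}
G.~Ballard, J.~Demmel, O.~Holtz, and O.~Schwartz.
Graph expansion and communication costs of fast matrix multiplication.
\emph{J. ACM} 59(6), 2012. arXiv:1109.1693.

\bibitem{BD}
G.~Bilardi and L.~De~Stefani.
The I/O complexity of Strassen's matrix multiplication with recomputation.
In \emph{Proc. WADS}, 2017. arXiv:1605.02224.

\bibitem{DSthesis}
L.~De~Stefani. \emph{On Space Constrained Computations}.
PhD thesis, University of Padova, 2016.

\bibitem{DShybrid}
L.~De~Stefani.
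The I/O complexity of hybrid algorithms for square matrix multiplication.
arXiv:1904.12804, 2019.

\bibitem{HK}
J.-W.~Hong and H.~T.~Kung. I/O complexity: the red-blue pebble game.
In \emph{Proc. STOC}, 326--333, 1981.

\bibitem{ITT}
D.~Irony, S.~Toledo, and A.~Tiskin.
Communication lower bounds for distributed-memory matrix multiplication.
\emph{J. Parallel Distrib. Comput.} 64(9):1017--1026, 2004.

\bibitem{JZS}
C.~Ju, Y.~Zhang, and E.~Solomonik.
Communication lower bounds for nested bilinear algorithms via rank expansion of
Kronecker products. arXiv:2107.09834, 2021.

\bibitem{NS}
R.~Nissim and O.~Schwartz.
Revisiting the I/O-complexity of fast matrix multiplication with recomputations.
In \emph{Proc. IPDPS}, 482--490, 2019.

\bibitem{Savage95}
J.~E.~Savage. Extending the Hong--Kung model to memory hierarchies.
In \emph{Proc. COCOON}, 1995.

\bibitem{SavageBook}
J.~E.~Savage. \emph{Models of Computation: Exploring the Power of Computing}.
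Addison-Wesley, 1998.

\bibitem{Scott}
J.~Scott. \emph{An I/O-Complexity Lower Bound for All Recursive Matrix Multiplication
Algorithms by Path-Routing}. PhD thesis, University of California, Berkeley, 2015.

\bibitem{SHS}
J.~Scott, O.~Holtz, and O.~Schwartz.
Matrix multiplication I/O-complexity by path routing. In \emph{Proc. SPAA}, 2015.

\bibitem{SDH}
E.~Solomonik, J.~Demmel, and T.~Hoefler.
Communication lower bounds of bilinear algorithms for symmetric tensor contractions.
\emph{SIAM J. Sci. Comput.}, 2021. arXiv:1707.04618.

\bibitem{Strassen}
V.~Strassen. Gaussian elimination is not optimal.
\emph{Numer. Math.} 13:354--356, 1969.

\bibitem{Winograd}
S.~Winograd. On multiplication of $2\times2$ matrices.
\emph{Linear Algebra Appl.} 4:381--388, 1971.

\end{thebibliography}

\appendix

\section{The Products of Strassen's and Winograd's Algorithms}\label{app}

Both algorithms split $A$ and $B$ into quadrants, compute the seven products below
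recursively, and combine them linearly into the quadrants of $C$. Next to each product is
a monomial that occurs in it, with coefficient $\pm1$, and in no product above it.

\begin{center}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c||l|c|}
\hline
Strassen & monomial & Winograd & monomial\\
\hline
$(A_{11}+A_{22})(B_{11}+B_{22})$ & $A_{11}B_{11}$ &
$A_{11}B_{11}$ & $A_{11}B_{11}$\\
$(A_{21}+A_{22})B_{11}$ & $A_{21}B_{11}$ &
$A_{12}B_{21}$ & $A_{12}B_{21}$\\
$A_{11}(B_{12}-B_{22})$ & $A_{11}B_{12}$ &
$(A_{21}+A_{22})(B_{12}-B_{11})$ & $A_{21}B_{11}$\\
$A_{22}(B_{21}-B_{11})$ & $A_{22}B_{21}$ &
$(A_{11}-A_{21})(B_{22}-B_{12})$ & $A_{11}B_{12}$\\
$(A_{11}+A_{12})B_{22}$ & $A_{12}B_{22}$ &
$(A_{21}+A_{22}-A_{11})(B_{11}-B_{12}+B_{22})$ & $A_{22}B_{22}$\\
$(A_{21}-A_{11})(B_{11}+B_{12})$ & $A_{21}B_{12}$ &
$(A_{11}+A_{12}-A_{21}-A_{22})B_{22}$ & $A_{12}B_{22}$\\
$(A_{12}-A_{22})(B_{21}+B_{22})$ & $A_{12}B_{21}$ &
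$A_{22}(B_{11}-B_{12}-B_{21}+B_{22})$ & $A_{22}B_{21}$\\
\hline
\end{tabular}
\end{center}

\end{document}
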